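\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Leib}{\mathsf{Leib}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title{Nilpotent components of the variety of Leibniz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Vergne--Grunewald--O'Halloran conjecture for Leibniz algebras, formulated by Ismailov, Kaygorodov and Volkov, predicts that for $n\ge2$ every irreducible component of the variety of $n$-dimensional complex Leibniz algebras contains a non-nilpotent algebra. It is known for $n\le4$. We show that it fails for every $n\ge5$. The counterexamples are families of $2$-step nilpotent algebras, and the largest of them has dimension $\frac4{27}n^3+O(n^2)$. They are obtained by showing that a general vector-valued bilinear form is not a cocycle for any nontrivial structure of a Lie algebra with a representation. Finally, we prove that in dimension five exactly one component consists of nilpotent algebras.
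\end{abstract}

\tableofcontents

\section{Introduction}

The algebras of a given type and dimension form an affine variety, whose local geometry is studied by cohomological methods (\cite{Ge,NR}). A recurring question is how much of this variety is occupied by nilpotent algebras. For Lie algebras, Vergne conjectured that a nilpotent algebra is never rigid (\cite{Ve}), and Grunewald and O'Halloran conjectured that it is always a degeneration of another algebra (\cite{GO}). Both statements hold for nilpotent Lie algebras with a nonzero semisimple derivation (\cite{HT}), in particular for the $2$-step nilpotent ones.

For Leibniz algebras (\cite{Lo,LP}) the question was taken up in \cite{CKLO}. In \cite{IKV}, Ismailov, Kaygorodov and Volkov stated three conjectures on the variety $\Leib_n$ of $n$-dimensional Leibniz algebras, $n\ge2$. Each of them implies the next.
\begin{itemize}
\item \emph{Grunewald--O'Halloran conjecture.} Every nilpotent algebra in $\Leib_n$ is a degeneration of a non-nilpotent one.
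\item \emph{Vergne--Grunewald--O'Halloran conjecture.} Every irreducible component of $\Leib_n$ contains a non-nilpotent algebra.
\item \emph{Vergne conjecture.} No nilpotent algebra is rigid in $\Leib_n$.
\end{itemize}
The first holds for $n\le3$ (\cite{CKLO}). For $n=4$ the first fails and the second holds (\cite{IKV}). Since then, the analogue of the second conjecture has been disproved for the smaller variety of $4$-dimensional symmetric Leibniz algebras (\cite{AK}). The components have also been determined for the variety of $2$-step nilpotent algebras (\cite{IKP}) and for the variety of $5$-dimensional nilpotent Leibniz algebras, which has ten (\cite{AKK}). These results do not say whether any of those components is a component of $\Leib_n$. Recently, Abdurasulov and Adashev studied the deformations of an $8$-dimensional nilpotent Leibniz algebra without outer derivations, and found a single unobstructed infinitesimal direction (\cite{AA}).

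In this paper we settle the second conjecture in all dimensions: \emph{it is true for $2\le n\le4$ and false for every $n\ge5$} (Theorem \ref{main}). In contrast with the Lie case, $2$-step nilpotent algebras already give counterexamples. Components of this kind are classical for commutative algebras (\cite{IE,Sh}), and we follow the strategy of those papers, which is to exclude the deformations of a general graded algebra that lower the degree.

In Section \ref{sec:triples} we recall how a Leibniz algebra is described by a Lie algebra, a representation and a cocycle. In Section \ref{sec:criterion} we use this description to give a criterion for a family of $2$-step nilpotent algebras to be a component. We verify the criterion for $n\ge6$ in Section \ref{sec:large} by linear algebra, and for $n=5$ in Section \ref{sec:five} by counting cocycles. Finally, in Section \ref{sec:small} we show that there is no other nilpotent component for $2\le n\le5$. This also recovers the known cases without using the classification of Leibniz algebras.

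Some questions remain. Our components contain infinitely many orbits, so we do not decide the Vergne conjecture for Leibniz algebras of dimension $n\ge6$. We also do not determine all the families of $2$-step nilpotent algebras that are components.

\vspace{2mm}
Throughout, vector spaces are finite-dimensional over $\C$, and varieties are reduced and carry the Zariski topology. We use left Leibniz algebras. The right Leibniz algebras of \cite{IKV} are their opposites, so the two varieties are isomorphic.

\section{Leibniz algebras and cocycles}\label{sec:triples}

In this section, we fix the notation and rewrite the Leibniz identity as a cocycle condition. The material is standard, see \cite{LP}.

\subsection{The variety of Leibniz algebras}

\begin{defi}
A {\bf Leibniz algebra} is a vector space $L$ with a bilinear product such that
$$x(yu)=(xy)u+y(xu),\qquad\forall x,y,u\in L.$$
It is {\bf nilpotent} if the series $L^1=L$, $L^{k+1}=LL^k$ reaches zero.
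\end{defi}

Let $\ell_x$ be the left multiplication by $x$. The identity says that $\ell_{xy}=[\ell_x,\ell_y]$. In a nilpotent algebra every $\ell_x$ is nilpotent.

We denote by $\Leib_n$ the variety of Leibniz products on $\C^n$. The nilpotent products form a closed subset, defined by $L^{n+1}=0$. An irreducible component is called {\bf nilpotent} if it lies in this subset. Let $\cY_n$ be the closure of the set of non-nilpotent products. It is the union of the components that are not nilpotent, so the Vergne--Grunewald--O'Halloran conjecture says that $\cY_n=\Leib_n$.

\subsection{Triples}

For a Leibniz algebra $L$, put
$$Z(L)=\{m\in L\mid \ell_m=0\},\qquad I(L)=\mathrm{span}\{xy+yx\mid x,y\in L\}.$$
From $\ell_{xy}=[\ell_x,\ell_y]$ we see that $Z(L)$ is a two-sided ideal containing $I(L)$. Let $W=Z(L)$ and choose a complement $V$. The product then has the form
\begin{equation}\label{product}
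(x+m)(y+m')=\mu(x,y)+b(x,y)+\lambda(x)m',\qquad x,y\in V,\ m,m'\in W,
\end{equation}
where $\mu\in\Hom(\wedge^2V,V)$, $\lambda\in\Hom(V,\gl(W))$ and $b\in\Hom(V\otimes V,W)$. For arbitrary maps of these types, define
\begin{equation}\label{Phi}
\begin{split}
\Phi_b(\mu,\lambda)(x,y,u)={}&\lambda(x)b(y,u)-\lambda(y)b(x,u)\\
&+b(x,\mu(y,u))-b(y,\mu(x,u))-b(\mu(x,y),u).
\end{split}
\end{equation}
This expression is linear in $b$, linear in the pair $(\mu,\lambda)$, and skew-symmetric in $x,y$.

\begin{defi}
We call $(\mu,\lambda)$ a {\bf Lie structure} on $(V,W)$ if $\g=(V,\mu)$ is a Lie algebra and $\lambda$ is a representation of $\g$ on $W$. We call $b$ a {\bf cocycle} of this structure if $\Phi_b(\mu,\lambda)=0$.
\end{defi}

The last condition says exactly that $x\mapsto b(x,\cdot)$ is a Chevalley--Eilenberg $1$-cocycle of $\g$ with coefficients in $\Hom(\g,W)$.

\begin{lem}\label{triple}
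The product \eqref{product} is Leibniz if and only if $(\mu,\lambda)$ is a Lie structure and $b$ is a cocycle of it.
\end{lem}
\begin{proof}
The Leibniz identity is trivial if one of its first two arguments is in $W$. On $V\times V\times W$ it says that $\lambda(\mu(x,y))=[\lambda(x),\lambda(y)]$. On $V\times V\times V$ its component in $V$ is the Jacobi identity, and its component in $W$ is the vanishing of \eqref{Phi}.
\end{proof}

The following special case will be used several times.

\begin{lem}\label{hyper}
Let $\g=\C x\oplus A$, where $A$ is an abelian ideal, and suppose that $\lambda(A)=0$. Put $X=\ad_x|_A$, $\varphi=\lambda(x)$ and
$$\psi=b|_{A\otimes A},\qquad h_1=b(x,\cdot)|_A,\qquad h_2=b(\cdot,x)|_A.$$
Then $b$ is a cocycle if and only if, for all $a,a'\in A$,
\begin{align}
\psi(Xa,a')+\psi(a,Xa')&=\varphi\,\psi(a,a'),\label{h1}\\
\psi(a,Xa')&=\psi(a',Xa),\label{h2}\\
(h_1+h_2)(Xa)&=\varphi\,h_2(a).\label{h3}
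\end{align}
There is no condition on $b(x,x)$.
\end{lem}
\begin{proof}
Evaluate \eqref{Phi} on $(x,a,a')$, $(a,a',x)$ and $(x,a,x)$. On $A\times A\times A$ it vanishes identically.
\end{proof}

\section{Families of $2$-step nilpotent algebras}\label{sec:criterion}

In this section, we reduce the construction of nilpotent components to a statement on bilinear maps. Let $\dim V=v$, $\dim W=w$ and $n=v+w$, and identify $\C^n$ with $V\oplus W$.

Let $\cV_{v,w}\subset\Leib_n$ be the set of algebras $L$ having a $w$-dimensional subspace $W'$ with $L^2\subset W'$ and $LW'=W'L=0$ (compare \cite{IKP}). The pairs $(W',L)$ form a vector bundle of rank $v^2w$ over a Grassmannian of dimension $vw$, and the projection to $\Leib_n$ is proper. Hence $\cV_{v,w}$ is closed and irreducible. If $w\le v^2$, then $W'=L^2$ for a general pair, so
$$\dim\cV_{v,w}=v(v+1)w.$$

\begin{defi}
We denote by $\Sigma_{v,w}\subset\Hom(V\otimes V,W)$ the set of all $b$ that are cocycles of some nonzero Lie structure on $(V,W)$.
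\end{defi}

The Lie structures form a closed cone, since they are defined by homogeneous quadratic equations. The projectivization of this cone is complete, so $\Sigma_{v,w}$ is closed.

\begin{pro}\label{criterion}
Let $1\le w\le v(v+1)/2$. If $\Sigma_{v,w}\ne\Hom(V\otimes V,W)$, then $\cV_{v,w}$ is an irreducible component of $\Leib_n$.
\end{pro}
\begin{proof}
Let $U\subset\Leib_n$ be the open set on which $x\mapsto\ell_x$ is injective on $V$ and $\dim I(L)\ge w$. For $L\in U$ we have $Z(L)\cap V=0$ and $I(L)\subset Z(L)$, so $Z(L)$ is a complement of $V$. Thus there is a unique linear map $g_L:W\to V$ with $\ell_{m+g_L(m)}=0$ for all $m\in W$. By Cramer's rule, $g_L$ is a regular function of $L$.

Pull back the product of $L$ by the linear automorphism $x+m\mapsto x+g_L(m)+m$. The new product has left annihilator $W$, so it is given by a triple $(\mu_L,\lambda_L,b_L)$ that depends regularly on $L$. Therefore
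$$U'=\{L\in U\mid b_L\notin\Sigma_{v,w}\}$$
is open in $\Leib_n$. For $L\in U'$, Lemma \ref{triple} forces $(\mu_L,\lambda_L)=0$. Hence $U'\subset\cV_{v,w}$.

Each of the following conditions on $b$ is open and nonempty: $b\notin\Sigma_{v,w}$; the map $x\mapsto b(x,\cdot)$ is injective; the vectors $b(x,y)+b(y,x)$ span $W$. If $b$ satisfies all three, then the algebra given by $(0,0,b)$ lies in $U'$. So the closed irreducible set $\cV_{v,w}$ contains a nonempty open subset of $\Leib_n$, and is a component.
\end{proof}

The criterion never applies when $w=1$. The reason is that a single bilinear form determines a derivation, as in the description of Leibniz central extensions in \cite{HPL}.

\begin{pro}\label{one}
For every $v\ge1$ we have $\cV_{v,1}\subset\cY_{v+1}$.
\end{pro}
\begin{proof}
Since $\cY_{v+1}$ is closed, it suffices to treat a form $b$ for which $B(x,y)=b(x,y)+b(y,x)$ is nondegenerate. Define $E\in\gl(V)$ by $b(x,y)=B(Ex,y)$. Then $b(x,Ey)=B(Ex,Ey)$ is symmetric in $x,y$, and consequently
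$$b(Ex,y)+b(x,Ey)=B(Ex,y)=b(x,y).$$
Choose $\chi\in V^*\setminus\{0\}$ with $\chi\circ E\in\C\chi$, and put
$$\mu(x,y)=\chi(x)Ey-\chi(y)Ex,\qquad\lambda=\chi.$$
As $E$ preserves $\ker\chi$, this $\mu$ is the bracket of a semidirect product of $\C$ with the abelian Lie algebra $\ker\chi$, and $\chi$ is a character of it. The two properties of $E$ give $\Phi_b(\mu,\lambda)=0$. The triples $(t\mu,t\lambda,b)$ define non-nilpotent Leibniz algebras for $t\ne0$, and they tend to $(0,0,b)$.
\end{proof}

\section{Nilpotent components in dimension at least six}\label{sec:large}

In this section, we find bilinear maps $b$ for which the linear map
$$\Phi_b:\Hom(\wedge^2V,V)\oplus\Hom(V,\gl(W))\longrightarrow\Hom(\wedge^2V\otimes V,W)$$
is injective. Such a $b$ is not in $\Sigma_{v,w}$. We assume that $v\ge4$ and $2\le w\le v$.

\subsection{A bilinear map and its linear system}

Choose a basis $(e_i)$ of $V$ and an involution $i\mapsto i'$ of the index set with at most one fixed point. Choose vectors $p_i\in W$ and put $s_i=p_i+p_{i'}$. We require the following two properties, which hold for a general choice.
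\begin{itemize}
\item[(G1)] Any $w$ of the vectors $p_i$ form a basis of $W$.
\item[(G2)] If $j\notin\{i,i'\}$, then $s_i,s_j$ are linearly independent, and so are $p_i,s_j$.
\end{itemize}
Define
$$b(e_i,e_{i'})=p_i,\qquad b(e_i,e_j)=0\quad\text{for }j\ne i'.$$

For a pair $(\mu,\lambda)$, write $\lambda_i=\lambda(e_i)$ and $\mu(e_i,e_j)=\sum_k\mu_{ijk}\,e_{k'}$. Then $\mu_{ijk}=-\mu_{jik}$, and
\begin{equation}\label{system}
\Phi_b(\mu,\lambda)(e_i,e_j,e_k)=\delta_{kj'}\lambda_ip_j-\delta_{ki'}\lambda_jp_i+\mu_{jki}\,p_i+\mu_{kij}\,p_j-\mu_{ijk}\,p_{k'}.
\end{equation}
We call $(i,j)$ {\bf admissible} if $j\ne j'$ and $i\notin\{j,j'\}$. For such a pair, put
$$a_{ij}=\mu_{ijj'},\qquad c_{ij}=\mu_{jj'i},\qquad\kappa_{ij}=a_{ij}+a_{ij'}.$$
Note that $c_{ij'}=-c_{ij}$ and $\kappa_{ij'}=\kappa_{ij}$.

\begin{lem}\label{relations}
Suppose that $\Phi_b(\mu,\lambda)=0$. For every admissible pair $(i,j)$ we have
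\begin{align}
a_{ij}\,p_{j'}-a_{ij'}\,p_j&=c_{ij}\,p_{i'},\label{r1}\\
\lambda_ip_j&=\kappa_{ij}\,p_j-c_{ij}\,p_i,\label{r2}
\end{align}
and $\lambda_is_j=\kappa_{ij}s_j$. Moreover, $s_l$ is an eigenvector of $\lambda_i$ for every $l\notin\{i,i'\}$.
\end{lem}
\begin{proof}
The two displayed relations come from \eqref{system} at $(e_j,e_{j'},e_i)$ and at $(e_i,e_j,e_{j'})$. Adding \eqref{r2} for $j$ and $j'$ gives $\lambda_is_j=\kappa_{ij}s_j$. This proves the last assertion when $l\ne l'$. When $l=l'$, evaluating at $(e_i,e_l,e_l)$ gives $\lambda_ip_l=2\mu_{ill}\,p_l$.
\end{proof}

\begin{lem}\label{reduction}
Let $w\le\max(2,v-3)$. If $\Phi_b(\mu,\lambda)=0$ and $c_{ij}=0$ for all admissible pairs, then $(\mu,\lambda)=0$.
\end{lem}
\begin{proof}
By \eqref{r1} and (G1), all $a_{ij}$ vanish. By \eqref{r2}, $\lambda_ip_j=0$ whenever $(i,j)$ is admissible. For each $i$ there are at least $\max(2,v-3)$ such indices $j$, so $\lambda=0$ by (G1).

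Now \eqref{system} at $(e_i,e_j,e_i)$ gives $\mu_{iji}s_i=0$. Thus $\mu_{ijk}=0$ when two indices coincide. Let $i,j,k$ be distinct. If two of them are exchanged by the involution, then $\mu_{ijk}$ is, up to sign, one of the numbers $a$ or $c$, so it vanishes. Otherwise put
$$T=\mu_{jki}\,p_i+\mu_{kij}\,p_j+\mu_{ijk}\,p_k.$$
The vanishing of \eqref{system} for the three cyclic orderings says that
$$T=\mu_{ijk}\,s_k=\mu_{jki}\,s_i=\mu_{kij}\,s_j.$$
By (G2), this forces $\mu_{ijk}=0$.
\end{proof}

\subsection{The case $v\ge5$}

\begin{thm}\label{large}
If $2\le w\le v-3$, then $\cV_{v,w}$ is an irreducible component of $\Leib_{v+w}$.
\end{thm}
\begin{proof}
Let $\Phi_b(\mu,\lambda)=0$ and let $(i,j)$ be admissible. By Lemma \ref{reduction} and Proposition \ref{criterion}, it suffices to show that $c_{ij}=0$.

If $w\ge3$, then $p_j,p_{j'},p_{i'}$ are linearly independent, and \eqref{r1} gives $c_{ij}=0$.

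Let $w=2$ and put $N=\lambda_i-\kappa_{ij}\mathrm{Id}$. Since $p_j,p_{j'}$ form a basis of $W$, relation \eqref{r2} for $j$ and $j'$ shows that $NW\subset\C p_i$. As $v\ge5$, there is an index $l\notin\{i,i',j,j'\}$. By Lemma \ref{relations} and (G2),
$$Ns_j=0,\qquad Ns_l\in\C s_l\cap\C p_i=0.$$
The vectors $s_j,s_l$ form a basis of $W$. Hence $N=0$, and $c_{ij}=0$ by \eqref{r2}.
\end{proof}

\begin{cor}
For $n\ge7$, the variety $\Leib_n$ has at least $\lfloor(n-5)/2\rfloor$ nilpotent components. One of them has dimension $\frac4{27}n^3+O(n^2)$.
\end{cor}
\begin{proof}
Take $2\le w\le(n-3)/2$. These components are distinct, because $\dim L^2=w$ for a general $L\in\cV_{n-w,w}$. For $n\ge9$, the value $w=\lfloor n/3\rfloor$ is allowed and gives the stated dimension.
\end{proof}

\subsection{The case $v=4$}

When $v=4$ the index $l$ used above does not exist, so we perturb $b$.

\begin{thm}\label{six}
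$\cV_{4,2}$ is an irreducible component of $\Leib_6$.
\end{thm}
\begin{proof}
The involution has no fixed point. Define $\sigma_j,\tau_j\in W^*$ by
$$\sigma_j(p_j)=\sigma_j(p_{j'})=1,\qquad\tau_j(p_j)=-\tau_j(p_{j'})=1.$$
They depend only on $p_j$ and $p_{j'}$. So for a general choice of the vectors $p_i$ we also have
\begin{itemize}
\item[(G3)] $\tau_j(p_i)+\sigma_j(p_{i'})\ne0$ for every admissible pair $(i,j)$.
\end{itemize}
Define $\beta(e_i,e_j)=\delta_{ij}p_i$. We claim that $\Phi_{b+t\beta}=\Phi_b+t\Phi_\beta$ is injective for some $t\in\C$. By Proposition \ref{criterion}, this proves the theorem.

If the claim fails, this matrix has a nonzero kernel over $\C(t)$. After clearing denominators and dividing by a power of $t$, we obtain a kernel vector $\xi_0+t\xi_1+\cdots$ with $\xi_0=(\mu,\lambda)\ne0$. Thus
$$\Phi_b(\xi_0)=0,\qquad\Phi_\beta(\xi_0)+\Phi_b(\xi_1)=0.$$
Let $(i,j)$ be admissible. By \eqref{system}, the vector $\Phi_b(\xi_1)(e_j,e_i,e_j)$ is a multiple of $s_j$, so it is annihilated by $\tau_j$. The coefficient of $e_j$ in $\mu(e_i,e_j)$ is $a_{ij}$. Hence \eqref{Phi} and \eqref{r2} give
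$$\Phi_\beta(\xi_0)(e_j,e_i,e_j)=-\lambda_ip_j+2a_{ij}\,p_j=(a_{ij}-a_{ij'})p_j+c_{ij}\,p_i.$$
Applying $\tau_j$, we get $a_{ij}-a_{ij'}=-c_{ij}\tau_j(p_i)$. Applying $\sigma_j$ to \eqref{r1}, we get $a_{ij}-a_{ij'}=c_{ij}\sigma_j(p_{i'})$. By (G3), $c_{ij}=0$. Lemma \ref{reduction} now gives $\xi_0=0$, a contradiction.
\end{proof}

\section{A nilpotent component in dimension five}\label{sec:five}

In this section, $v=3$ and $w=2$. Now $\Phi_b$ maps a space of dimension $21$ to one of dimension $18$, so it is never injective. We therefore use the quadratic equations defining a Lie structure, and count parameters.

For a character $\chi$ of a Lie algebra $\g=(V,\mu)$, let $\C_\chi$ be the corresponding module. Let $\zeta(\chi)$ be the dimension of the space of scalar-valued cocycles of $(\mu,\chi)$, and let $\nu(\g)$ be the dimension of the variety of pairs consisting of a character and such a cocycle. A non-abelian solvable Lie algebra of dimension three has an abelian ideal $A$ of dimension two. So it is as in Lemma \ref{hyper}, with $X\ne0$.

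\begin{lem}\label{table}
The dimension of the set of brackets $\mu$ of each type, and upper bounds for $\zeta$ and $\nu$, are as follows.
\begin{center}
\begin{tabular}{clccc}
&type of $X$&$\dim\{\mu\}$&$\zeta\le$&$\nu\le$\\ \hline
\rm(a)&distinct nonzero eigenvalues&$6$&$4$&$4$\\
\rm(b)&distinct eigenvalues, one of them zero&$5$&$5$&$5$\\
\rm(c)&Jordan block with nonzero eigenvalue&$5$&$5$&$5$\\
\rm(d)&nilpotent&$3$&$6$&$6$\\
\rm(e)&scalar&$3$&$6$&$6$
\end{tabular}
\end{center}
In each case $\zeta(\chi)=3$ for all but at most four characters, and in case {\rm(e)} for all but one. Moreover $\dim Z^1(\g,\C_\chi)\le2$, except in case {\rm(e)} for one nonzero character, where this dimension is $3$.
\end{lem}
\begin{proof}
Outside case (d), the bracket is equivalent to the plane $A$, which is the nilradical, together with a linear map $V/A\to\gl(A)$. In case (d) it is given by the central line and a scalar. This gives the first column.

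Suppose that $\chi(a)\ne0$ for some $a\in A$. Since $\ad_a$ is nilpotent, $a$ acts invertibly on the cochain complexes with coefficients in $\C_\chi$ and in $\Hom(\g,\C_\chi)$. By Cartan's formula, both are acyclic. Hence $\dim Z^1(\g,\C_\chi)=1$ and $\zeta(\chi)=3$.

Suppose that $\chi(A)=0$, and put $\varphi=\chi(x)$. A linear form $\theta$ lies in $Z^1(\g,\C_\chi)$ if and only if $\theta\circ X=\varphi\theta$ on $A$. Thus
$$\dim Z^1(\g,\C_\chi)=1+\dim\ker(X-\varphi),$$
which proves the last assertion. By Lemma \ref{hyper}, $\zeta(\chi)=1+h+e$, where $h$ is the dimension of the space of solutions of \eqref{h3}, and $e$ is that of \eqref{h1} and \eqref{h2}. We have $h=2$ if $\varphi\ne0$, and $h=4-\mathrm{rank}\,X$ if $\varphi=0$.

Let $\alpha,\alpha'$ be the eigenvalues of $X$. By \eqref{h1}, $e=0$ unless $\varphi\in\{2\alpha,\alpha+\alpha',2\alpha'\}$. If $\alpha\ne\alpha'$, these three numbers are distinct, and the solution spaces of \eqref{h1} have dimensions $1,2,1$. On the middle one, \eqref{h2} is a nontrivial condition. So $e\le1$. If $X$ is a Jordan block, choose a basis $y,Xy$ of $A$. Equations \eqref{h1} and \eqref{h2} determine $\psi$ from $\psi(y,y)$ and $\psi(y,Xy)$, so $e\le2$. If $X$ is scalar, \eqref{h2} says that $\psi$ is symmetric, so $e\le3$. This proves the assertions on $\zeta$.

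Finally, $\nu(\g)\le\max\big(3+\dim\g/[\g,\g],\ \max_\chi\zeta(\chi)\big)$, which gives the last column.
\end{proof}

\begin{thm}\label{five}
$\cV_{3,2}$ is an irreducible component of $\Leib_5$.
\end{thm}
\begin{proof}
Let $\mathcal J$ be the variety of triples $(\mu,\lambda,b)$ in which $(\mu,\lambda)$ is a nonzero Lie structure and $b$ is a cocycle. We show that $\dim\mathcal J\le18$. The fibres of the surjection $\mathcal J\to\Sigma_{3,2}$ are stable under rescaling $(\mu,\lambda)$, so they have positive dimension. It will follow that
$$\dim\Sigma_{3,2}\le17<\dim\Hom(V\otimes V,W),$$
and Proposition \ref{criterion} applies.

If $\g\cong\mathfrak{sl}_2$, then $\mu$ depends on $6$ parameters and $\lambda$ on at most $3$. By Whitehead's lemma $b$ is a coboundary, so it depends on at most $6$. The total is at most $15$.

Otherwise $\g$ is solvable, and by Lie's theorem it preserves a line in $W$. The choice of this line is one parameter. With the line fixed, we can write
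$$\lambda=\begin{pmatrix}\chi_1&\theta\\0&\chi_2\end{pmatrix},\qquad b=\begin{pmatrix}b_1\\b_2\end{pmatrix}.$$
Here $\chi_1,\chi_2$ are characters, $\theta\in Z^1(\g,\C_{\chi_1-\chi_2})$, and $b_2$ is a cocycle of $(\mu,\chi_2)$. When these are given, the possible $b_1$ form an affine space of dimension $\zeta(\chi_1)$, or the empty set.

Suppose that $\g$ is not abelian. The part of $\mathcal J$ on which $\dim Z^1(\g,\C_{\chi_1-\chi_2})\le2$ has dimension at most
$$\dim\{\mu\}+1+2\nu(\g)+2\le18,$$
by Lemma \ref{table}. On the remaining part we are in case (e), and $\chi_1-\chi_2$ is a fixed nonzero character. For given $\mu$, the pair $(\chi_1,\chi_2)$ moves on a line. The sum $\zeta(\chi_1)+\zeta(\chi_2)$ is $6$ at a general point of this line and is never greater than $9$. This part has dimension at most $3+1+9+3=16$.

Suppose that $\g$ is abelian. The cocycle equation for a character reads $\chi(x)b(y,u)=\chi(y)b(x,u)$. So $\zeta(0)=9$, and $\zeta(\chi)=3$ for $\chi\ne0$. There are three cases.
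\begin{itemize}
\item If $\chi_1\ne\chi_2$, then $\theta\in\C(\chi_1-\chi_2)$. A nonzero character with its cocycle depends on $6$ parameters, so the dimension is at most $1+6+9+1=17$.
\item If $\chi_1=\chi_2\ne0$, the dimension is at most $1+3+3+6=13$.
\item If $\chi_1=\chi_2=0$, then $\theta\ne0$ and $\theta(x)b_2(y,u)=\theta(y)b_2(x,u)$. Hence $b_2\in\theta\otimes V^*$, and the dimension is at most $1+3+3+9=16$.
\end{itemize}
In all cases the dimension is at most $18$.
\end{proof}

\section{The remaining algebras of dimension at most five}\label{sec:small}

In this section, we show that $\cV_{3,2}$ is the only nilpotent component for $2\le n\le5$. We begin with a way to deform the left multiplications.

\begin{lem}\label{projector}
Let $L$ be a nilpotent Leibniz algebra of dimension $n$, and let $\chi\in L^*\setminus\{0\}$ vanish on $L^2+Z(L)$. Suppose that $P\ne0$ is an idempotent linear operator on $L$ with image in $Z(L)$, commuting with $\ell_y$ for all $y\in\ker\chi$. Then $L\in\cY_n$.
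\end{lem}
\begin{proof}
Put $x*y=xy+t\chi(x)P(y)$. The new left multiplications are $\ell'_x=\ell_x+t\chi(x)P$. Since $\chi(x)y-\chi(y)x\in\ker\chi$, we have
$$[\ell'_x,\ell'_y]=[\ell_x,\ell_y]=\ell_{xy}=\ell'_{x*y}.$$
So $*$ is a Leibniz product. For $t\ne0$ and $\chi(x)\ne0$, the operator $\ell'_x$ has nonzero trace.
\end{proof}

In the next three lemmas, $L$ is nilpotent of dimension $n$ with $2\le n\le5$, and is given by a triple with $W=Z(L)$. Then $W\ne0$, the Lie algebra $\g$ is nilpotent, and it acts nilpotently on $W$. For a fixed Lie structure the cocycles form a vector space. As $\cY_n$ is closed, it is enough to treat a nonempty open set of cocycles.

\subsection{Abelian Lie quotient}

\begin{lem}\label{abelian}
If $\g$ is abelian, then $L\in\cY_n$ or $L\in\cV_{3,2}$.
\end{lem}
\begin{proof}
If $v=0$, the product is zero, and it is a limit of rescalings of any other product. If $v=1$, apply Lemma \ref{projector} to any projection onto $W$. If $w=1$, apply Proposition \ref{one}. Two cases remain, and in both $L^2\subset W$.

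Let $v=2$ and $w\ge2$. Put $T=W/\g W\ne0$, and let $\bar b:V\otimes V\to T$ be induced by $b$. We claim that $\bar b(y,\cdot)$ fails to be surjective for some $y\ne0$. This is clear if $\dim T\ge3$. If $\dim T=2$, take a zero of the binary form $\det\bar b(y,\cdot)$. If $\dim T=1$, then $\g W\ne0$. Choose a linear form on $W$ that vanishes on $\g(\g W)$ but not on $\g W$. Applying it to $\lambda(x)b(y,u)=\lambda(y)b(x,u)$ gives $\theta(x)\bar b(y,u)=\theta(y)\bar b(x,u)$ with $\theta\ne0$, and we take $y\in\ker\theta$.

For this $y$ we have $yL\subsetneq W$. Decompose $L=\bigoplus_i\C[\ell_y]g_i$ into Jordan blocks. Then $W$ contains a nonzero linear combination $g$ of the $g_i$. Among the $g_i$ occurring in $g$, replace by $g$ one whose block is largest. We obtain another decomposition, with a summand $\C[\ell_y]g\subset W$. Lemma \ref{projector} applies to the projection onto this summand, with $\ker\chi=\C y\oplus W$.

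Let $v=3$ and $w=2$. If $\lambda=0$, then $L\in\cV_{3,2}$. Otherwise $W$ has a basis $m,z$ with $\lambda(x)m=\theta(x)z$ and $\lambda(x)z=0$, where $\theta\ne0$. The cocycle equation shows that the $m$-component of $b$ lies in $\theta\otimes V^*$. So $yL\subset\C z$ for $y\in\ker\theta$. Lemma \ref{projector} applies to the projection onto $\C m$ along $V\oplus\C z$, with $\ker\chi=\ker\theta\oplus W$.
\end{proof}

\subsection{Non-abelian Lie quotient}

A non-abelian nilpotent Lie algebra of dimension at most four is $\mathfrak h_3$, $\mathfrak h_3\oplus\C$ or $\mathfrak n_4$, where the nonzero brackets are
$$\mathfrak h_3:\ [x,y]=c,\qquad\qquad\mathfrak n_4:\ [x,y]=u,\quad[x,u]=c.$$
Let $b$ be a cocycle with $\lambda=0$, and put $B(a,a')=b(a,a')+b(a',a)$. Symmetrizing \eqref{Phi} in its last two arguments shows that $B$ is invariant. Hence $B([\cdot,\cdot],\cdot)$ is alternating, and it vanishes whenever two of its arguments commute. For each of the three algebras it is therefore zero. In other words,
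\begin{equation}\label{skew}
b(a,a')=-b(a',a),\qquad\forall a\in[\g,\g],\ a'\in\g.
\end{equation}

\begin{lem}\label{central}
If $\g$ is not abelian and $\lambda=0$, then $L\in\cY_n$.
\end{lem}
\begin{proof}
Suppose that $w=1$. We first find an abelian ideal $A$ of codimension one with $c\in A$ and $b(c,A)=b(A,c)=0$. If $\g$ is $\mathfrak h_3$ or $\mathfrak h_3\oplus\C$, the cocycle equation at $(x,y,a)$ gives $b(c,a)=0$ for every central $a$. Choose $x,y$ so that $b(c,y)=0$, and let $A$ be spanned by $y$ and the centre. If $\g=\mathfrak n_4$, the equations at $(x,y,c)$ and $(x,y,u)$, together with \eqref{skew}, give $b(u,c)=b(y,c)=0$. Take $A=\langle y,u,c\rangle$.

In the notation of Lemma \ref{hyper}, keep $b$ and replace $X$ by $a\mapsto Xa+t\alpha(a)c$, where $\alpha\in A^*$ and $\alpha(c)=1$. Equations \eqref{h1} and \eqref{h2} are unchanged. So is \eqref{h3}, because $(h_1+h_2)(c)=0$ by \eqref{skew}. The new operator has trace $t$, hence $L\in\cY_n$.

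Suppose that $w=2$, so that $\g=\mathfrak h_3$. We may assume that $b(x,c),b(y,c)$ form a basis of $W$. Indeed, this open condition is satisfied by the free $3$-step nilpotent Lie algebra on two generators. The binary cubic form $a\mapsto\det(b(a,a),b(a,c))$ on $\langle x,y\rangle$ has a nontrivial zero, so we may assume that $b(y,y)\in\C b(y,c)$. Replace $c$ in the complement $V$ by its lift $u=-yx$, and take $A=\langle y,u\rangle$. The products $e=yu$ and $f=ux$ form a basis of $W$. By \eqref{skew}, there are $\gamma\in\C$ and $k\in W$ such that
$$yy=\gamma e,\qquad h_1(y)=k,\qquad h_2(y)=0,\qquad h_2(u)=-h_1(u)=f.$$
Keep $h_1$, $h_2$ and $b(x,x)$, and define
\begin{gather*}
X_ty=u,\qquad X_tu=ty-2t\gamma u,\qquad\varphi_te=-2t\gamma e,\qquad\varphi_tf=tk,\\
\psi_t(y,y)=\gamma e,\quad\psi_t(y,u)=e,\quad\psi_t(u,y)=-(1+2t\gamma^2)e,\quad\psi_t(u,u)=-t\gamma e.
\end{gather*}
Substitution shows that \eqref{h1}--\eqref{h3} hold for all $t$. For $t=0$ we recover $L$. Since $\det X_t=-t$, the other members of the family are not nilpotent.
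\end{proof}

\begin{lem}\label{noncentral}
If $\g$ is not abelian and $\lambda\ne0$, then $L\in\cY_n$.
\end{lem}
\begin{proof}
Here $\g=\mathfrak h_3$ and $w=2$. We can choose bases so that the only nonzero action is $\lambda(x)m=z$. Let $\theta\in\g^*$ be the coordinate dual to $x$, and write $b=b_mm+b_zz$. The form $b_m$ is a cocycle with trivial coefficients, so it satisfies \eqref{skew}. The $z$-components of the cocycle equation at $(x,y,c)$, $(x,c,y)$ and $(x,c,x)$ read
$$b_m(y,c)=b_z(c,c),\qquad b_m(c,y)=b_z(c,c),\qquad b_m(c,x)=0.$$
Hence $b_m(c,\cdot)=b_m(\cdot,c)=0$, and $L^3\subset\C z$.

Consider the open set of cocycles for which the quadratic form $b_m(a,a)$ on $\g/\C c$ has exactly two zero lines, neither of them in $\ker\theta$. For such a cocycle, lift nonzero vectors on these lines to $\xi,\eta\in L$. After adding multiples of $m$, we have $\xi\xi=\eta\eta=0$. Put $p=\xi\eta$ and $q=\eta\xi$. Then $p+q\in W\setminus\C z$, the vectors $\xi,\eta,p,q,z$ form a basis, and
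\begin{equation}\label{graded}
\xi p=\alpha_1z,\quad\eta p=\alpha_2z,\quad\xi q=\alpha_3z,\quad\eta q=\alpha_4z,\qquad(\alpha_1+\alpha_3)(\alpha_2+\alpha_4)\ne0.
\end{equation}
These relations determine the product, since $\ell_p=-\ell_q=[\ell_\xi,\ell_\eta]$ and $zL=Lz=0$.

Conversely, take any numbers $\alpha_i$ as in \eqref{graded}, and put $r=-(\alpha_1+\alpha_3)$ and $s=\alpha_2+\alpha_4$. Let $\mathfrak s$ be the Lie algebra with brackets
$$[x_1,x_2]=x_3,\qquad[x_1,x_3]=-\alpha_3x_3,\qquad[x_2,x_3]=\alpha_2x_3.$$
Let it act on $\langle f_1,f_2\rangle$ by $x_1f_2=rf_2$ and $x_2f_1=sf_1$, the other actions being zero. With the zero cocycle, this gives a non-nilpotent Leibniz algebra. It has the basis
$$\xi=x_1+f_1,\quad\eta=x_2+f_2,\quad p=x_3+rf_2,\quad q=-x_3+sf_1,\quad z=x_3,$$
in which $\xi\xi=\eta\eta=0$, $\xi\eta=p$, $\eta\xi=q$, and
$$\xi p=\alpha_1z+rp,\qquad\eta p=\alpha_2z,\qquad\xi q=\alpha_3z,\qquad\eta q=\alpha_4z+sq.$$
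In the basis $t\xi,t\eta,t^2p,t^2q,t^3z$, the structure constants are polynomials in $t$. At $t=0$ they are those of \eqref{graded}. This shows both that our open set of cocycles is nonempty and that its algebras lie in $\cY_5$.
\end{proof}

We can now state the complete answer.

\begin{thm}\label{main}
Let $n\ge2$. The variety $\Leib_n$ has an irreducible component consisting of nilpotent algebras if and only if $n\ge5$. For every $n\ge5$, the family $\cV_{n-2,2}$ is such a component, of dimension $2(n-1)(n-2)$. For $n=5$ it is the only one.
\end{thm}
\begin{proof}
The family $\cV_{n-2,2}$ is a component by Theorem \ref{five} for $n=5$, by Theorem \ref{six} for $n=6$, and by Theorem \ref{large} for $n\ge7$. By Lemmas \ref{abelian}, \ref{central} and \ref{noncentral}, we have $\Leib_n=\cY_n$ for $2\le n\le4$, and $\Leib_5=\cY_5\cup\cV_{3,2}$. The theorem follows, since $\cY_n$ is the union of the components that are not nilpotent.
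\end{proof}

\end{document}
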